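\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ann}{ann}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Residue currents of generic monomial ideals]
{Residue currents of generic monomial ideals via rotation symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wulcan described the residue current of a cellular resolution of a generic
monomial ideal in terms of the Scarf complex. We give a short proof of her
theorem, based on how the current transforms under rotations of the
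coordinates. The proof treats Artinian and non-Artinian ideals at the same
time, and it also determines the coefficients in her description.
\end{abstract}

\maketitle

\section{Introduction}

A complete intersection ideal of holomorphic functions is the annihilator of
its Coleff--Herrera product, \cite{CH}, by a theorem of Dickenstein--Sessa,
\cite{DS}, and Passare, \cite{P}. Andersson and Wulcan, \cite{AW}, extended
this to arbitrary ideals by associating a vector-valued residue current $R$
with a free resolution. The definition of $R$ involves inverses of all the
maps in the resolution, and it is seldom possible to compute $R$ from it.

In \cite{W}, Wulcan studied $R$ for the cellular resolutions of
Bayer--Sturmfels, \cite{BaS}. Her main result, \cite[Theorem~5.3]{W}, says that
if $M$ is a generic monomial ideal, then $R$ has exactly one nonzero term for
each facet $(K,\tau)$ of the Scarf complex of an Artinian ideal
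$M^*\supset M$. This term is obtained from a Coleff--Herrera product of powers
of the variables $z_k$, $k\in K$, by multiplying by an undetermined function of
the other variables and by an endomorphism-valued form $\beta$. Her proof
first treats Artinian ideals, by a computation in the charts of a toric
variety. It then passes to general ideals through the decomposition of $R$
along the associated primes, \cite{AW2}. Later L\"ark\"ang and Wulcan,
\cite[Theorem~5.1]{LW}, used the comparison formula of \cite{L} to find $R$,
constants included, when $M$ is Artinian and the cell complex is a suitable
subdivision of a simplex. Their theorem does not require genericity, but it
covers neither arbitrary cellular resolutions nor non-Artinian ideals; the
latter are discussed in \cite[Section~7]{LW}.

We give a short proof of Wulcan's theorem in full. In fact we show in
Theorem~\ref{main} that
\[
R=\sum_{(K,\tau)}\pm\prod_{j\notin K}\Big[\frac1{z_j^{a_j}}\Big]
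\bigwedge_{k\in K}\dbar\Big[\frac1{z_k^{a_k}}\Big]\,e_\tau ,
\]
where $z^a$ is the label of $\tau$ and the signs are explicit. Her formulation
is recovered in Corollary~\ref{original}: the undetermined functions are
Laurent monomials, and $\beta$ has no effect.

The proof has three steps. Rotating the coordinates multiplies each entry of
$R$ by a character. A current with this property that lives on a coordinate
subspace can have only one form, see Proposition~\ref{shape}. Next, genericity
and a count of vertices show which entries can occur, see
Proposition~\ref{which}. Finally, in Section~\ref{proofsec}, a telescoping sum
shows that the coefficients are the stated ones. We use no toric resolution,
no formula for the inverses of the maps, and no decomposition of $R$. Besides
the definition of $R$, the proof needs only the four general facts (A)--(D) in
Section~\ref{prelim}, none of which is specific to monomial ideals.

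Several ingredients have earlier sources. Rotation symmetry is used in
\cite[Section~4]{W} to discard integrals in toric charts; here it is applied
directly to $R$. The combinatorial lemmas are versions of known facts about
generic ideals, see \cite{BPS}, \cite{MSY}, \cite[Chapter~6]{MS} and the proof
of \cite[Proposition~3.2]{W}, and we include their proofs. The telescoping sum
is an adaptation of the standard one for the Koszul complex, see \cite{A2}. It
takes the place of the comparison with a Koszul complex in \cite{LW}.

\section{Preliminaries and background}\label{prelim}

Let $M\neq 0$ be a proper monomial ideal in $S=\C[z_1,\ldots,z_n]$ with minimal
generators $m_1,\ldots,m_r$. We write $\deg_k m$ for the degree of a monomial
$m$ in $z_k$. For $\tau\subset\{1,\ldots,r\}$, let $m_\tau=z^{\alpha_\tau}$ be
the least common multiple of the $m_i$, $i\in\tau$.

Let $X$ be an oriented polyhedral cell complex with vertices $1,\ldots,r$. We
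identify a face $\tau$ with its set of vertices, so that
$|\tau|\geq\dim\tau+1$. Let $E_p$ be the trivial bundle over $\C^n$ with an
orthonormal frame $e_\tau$ indexed by the faces of dimension $p-1$, where
$e_\emptyset=1$. The cellular complex $\mathbb F_X$ is given by the
endomorphism
\begin{equation}\label{diff}
fe_\tau=\sum_{\tau'\text{ facet of }\tau}\sgn(\tau',\tau)\,
\frac{m_\tau}{m_{\tau'}}\,e_{\tau'}
\end{equation}
of $E=\bigoplus E_p$; in particular $fe_i=m_i$. For a simplex $\tau$ with
ordered vertices $v_1,\ldots,v_p$ we let $e_{[v_1,\ldots,v_p]}=\pm e_\tau$
denote the correspondingly oriented frame element, so that omitting $v_i$
carries the sign $(-1)^{i-1}$ in \eqref{diff}.

\emph{We always assume that $\mathbb F_X$ is a resolution of $S/M$.} By
\cite[Proposition~1.2]{BaS} this means that, for each monomial $m\in M$, the
subcomplex $X_{\preceq m}$ of faces $\tau$ with $m_\tau\mid m$ has zero reduced
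homology.

Let $\sigma_p\colon E_{p-1}\to E_p$ be the pointwise minimal (Moore--Penrose)
inverse of $f|_{E_p}$, and let $\sigma=\sum\sigma_p$. Outside the zero set of
$F=(m_1,\ldots,m_r)$ put $u=\sum_{j\geq0}\sigma(\dbar\sigma)^je_\emptyset$. The
currents of \cite{AW} are defined by analytic continuation as
\[
U=|F|^{2\lambda}u\big|_{\lambda=0},\qquad
R=\dbar|F|^{2\lambda}\wedge u\big|_{\lambda=0}=\sum_{\tau\in X}R_\tau e_\tau .
\]
Their $E_p$-valued components have bidegree $(0,p-1)$ and $(0,p)$,
respectively. As in \cite{AW}, $f(\xi e_\tau)=(-1)^{\deg\xi}\xi fe_\tau$ for a
scalar form or current $\xi$, so that $\nabla=f-\dbar$ satisfies $\nabla^2=0$.
We will use the following facts.

\begin{enumerate}
\item[(A)] $\nabla U=1-R$, see \cite[Proposition~2.2]{AW}.
\item[(B)] $\ann R=M$, see \cite[Theorem~1.1]{AW}. For Theorem~\ref{main} we
only need that $MR=0$.
\item[(C)] $R$ belongs to the sheaf of \emph{pseudomeromorphic} currents. This
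is a module over the smooth forms, and it contains the currents
\eqref{model} below. If $T$ is pseudomeromorphic and $z_k$ vanishes on its
support, then $\bar z_kT=0$ and $d\bar z_k\wedge T=0$. See
\cite[Section~2, Proposition~2.3]{AW2}.
\item[(D)] Let $w=\sum_{p\geq1}w_p$, where $w_p$ is an $E_p$-valued
$(0,p-1)$-current in an open set. If $\nabla w$ is a holomorphic function, then
it lies locally in the ideal generated by $M$, see \cite[Lemma~2.1]{A}.
\end{enumerate}
The last fact is just the Dolbeault lemma. The top component of $w$ is
$\dbar$-closed. If it is not $w_1$, then it is locally of the form $\dbar\xi$,
and it is removed by adding $\nabla\xi$ to $w$. In the end $w=w_1$ is
holomorphic and $\nabla w=fw_1$.

For $K=\{k_1<\cdots<k_\ell\}\subset\{1,\ldots,n\}$ let
\begin{gather*}
V_K=\{z_k=0\text{ for all }k\in K\},\qquad
W_K=\{z_j\neq0\text{ for all }j\notin K\},\\
M_{(K,\tau)}=\big(z_k^{\deg_km_\tau}\big)_{k\in K}\subset S,
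\end{gather*}
and let $\eta$ denote the variables $z_j$, $j\notin K$. Note that
$M_{(K,\tau)}=S$ if one of the exponents is zero. For $a\in\Z^n$, let $[1/z^a]$
be the tensor product of the one-variable principal values $[1/z_j^{a_j}]$;
then $z_j[1/z^a]=[z_j/z^a]$. Put
$\dbar_k=d\bar z_k\wedge\partial/\partial\bar z_k$ and
$\dbar_K=\dbar_{k_\ell}\cdots\dbar_{k_1}$, so that
\begin{equation}\label{model}
\dbar_K\Big[\frac1{z^a}\Big]=\prod_{j\notin K}\Big[\frac1{z_j^{a_j}}\Big]\,
\dbar\Big[\frac1{z_{k_\ell}^{a_{k_\ell}}}\Big]\wedge\cdots\wedge
\dbar\Big[\frac1{z_{k_1}^{a_{k_1}}}\Big].
\end{equation}
In one variable, $\dbar[1/z^b]$ vanishes for $b\leq0$, and for $b\geq1$ it is a
nonzero multiple of $(\partial/\partial z)^{b-1}\delta_0\,d\bar z$. Hence
$\dbar_K[1/m_\tau]$ has support in $V_K$, and its annihilator in $S$ is
$M_{(K,\tau)}$, both as a current in $\C^n$ and as a current in $W_K$.

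Following \cite{MSY}, $M$ is called \emph{generic} if the following holds: if
$i\neq i'$ and $\deg_km_i=\deg_km_{i'}>0$ for some $k$, then some generator
divides $m_{\{i,i'\}}/z_j$ for every variable $z_j$ that divides
$m_{\{i,i'\}}$.

Fix an integer $D$ larger than the degrees of all the $m_i$, and let
$M^*=M+(z_1^D,\ldots,z_n^D)$. The \emph{Scarf complex} $\Delta_{M^*}$ consists
of the subsets of $\{m_1,\ldots,m_r,z_1^D,\ldots,z_n^D\}$ whose least common
multiple is shared by no other subset. (If $z_j^D\in M$, then $z_j^D$ is in no
face, and omitting it changes nothing.) As in \cite{W}, the pair $(K,\tau)$
stands for the subset $\{m_i\}_{i\in\tau}\cup\{z_j^D\}_{j\notin K}$.

\section{Rotations of the coordinates}\label{rot}

In this section $M$ need not be generic. Let $t\in(\C^*)^n$ act on $\C^n$ by
coordinatewise multiplication. We say that a current $T$ in $\C^n$ or $W_K$ has
\emph{weight} $a\in\Z^n$ if $t^*T=t^{-a}T$ whenever $|t_1|=\cdots=|t_n|=1$. For
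example, \eqref{model} has weight $a$.

\begin{lma}\label{weight}
The current $R_\tau$ has weight $\alpha_\tau$.
\end{lma}

\begin{proof}
Let $\Lambda_te_\tau=t^{\alpha_\tau}e_\tau$. By \eqref{diff},
\begin{equation}\label{conj}
t^*f=\Lambda_t^{-1}f\Lambda_t .
\end{equation}
If all $|t_j|=1$, then $\Lambda_t$ is unitary, and so
$t^*\sigma=\Lambda_t^{-1}\sigma\Lambda_t$. Since
$\Lambda_te_\emptyset=e_\emptyset$, we get $t^*u=\Lambda_t^{-1}u$. Since
$t^*|F|=|F|$, it follows that $t^*R=\Lambda_t^{-1}R$.
\end{proof}

\begin{prop}\label{shape}
Let $T\neq0$ be a pseudomeromorphic $(0,q)$-current in $W_K$ of weight
$\alpha_\tau$, with support in $V_K$, such that $MT=0$. Then $q\geq|K|$,
$M\subset M_{(K,\tau)}\neq S$, and
\[
T=h\wedge\dbar_K[1/m_\tau],
\]
where $h$ is a $(0,q-|K|)$-current in the variables $\eta$.
\end{prop}

\begin{proof}
A distribution supported on $V_K$ is, in a unique way, a locally finite sum of
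tensor products of distributions in $\eta$ and derivatives of $\delta_0$ in the
remaining variables, see \cite[Theorem~2.3.5]{H}. Expand the coefficients of
$T$ like this. By (C), for each $k\in K$ no derivative
$\partial/\partial\bar z_k$ occurs, and every term contains $d\bar z_k$. Thus
$q\geq|K|$ and
\[
T=\sum_b h_b(\eta)\wedge\dbar_K[1/z^b]
\]
with unique currents $h_b$, where $b$ runs over the tuples $(b_k)_{k\in K}$ of
positive integers. A rotation $t$ of the variables $z_k$, $k\in K$, multiplies
the term with index $b$ by $t^{-b}$. Hence the only nonzero term is the one
with $b_k=\deg_km_\tau$ for all $k\in K$. In particular these degrees are
positive, that is, $M_{(K,\tau)}\neq S$. Since monomials in $\eta$ are
invertible in $W_K$, the current $T$ has the stated form, and no monomial
outside $M_{(K,\tau)}$ annihilates it. Therefore $M\subset M_{(K,\tau)}$.
\end{proof}

\begin{remark}
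If $M$ is Artinian, then $R$ has support at the origin, and we can take
$T=R_\tau$ and $K=\{1,\ldots,n\}$. This already proves
\cite[Proposition~3.1]{W} for cellular resolutions.
\end{remark}

\section{Generic monomial ideals}\label{generic}

From now on $M$ is generic.

\begin{lma}\label{count}
Let $\tau\subset\{1,\ldots,r\}$ and $a=\alpha_\tau$, and assume that
$M\subset M_{(K,\tau)}\neq S$. Then $|\tau|\leq|K|$. If equality holds, then
\begin{equation}\label{below}
\tau=\{i:\ \deg_km_i\leq a_k\text{ for all }k\in K\},
\end{equation}
and we can write $\tau=\{v_k\}_{k\in K}$ so that, for $j,k\in K$,
\begin{equation}\label{diag}
\deg_km_{v_k}=a_k,\qquad \deg_km_{v_j}<a_k\quad\text{if }j\neq k.
\end{equation}
\end{lma}

\begin{proof}
Let $G\supset\tau$ be the right-hand side of \eqref{below}. Each $i\in G$
satisfies $\deg_km_i=a_k$ for some $k\in K$, since $m_i\in M_{(K,\tau)}$. The
same $k$ cannot serve two elements of $G$. Indeed, genericity would then give a
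generator whose degree in $z_j$ is less than $a_j$ for all $j\in K$, and this
generator would not be in $M_{(K,\tau)}$. Hence $|\tau|\leq|G|\leq|K|$. If
equality holds, then $G=\tau$, and the relation $\deg_km_i=a_k$ is a bijection
between $\tau$ and $K$.
\end{proof}

Let us call $(K,\tau)$ a \emph{corner} if $M\subset M_{(K,\tau)}\neq S$ and
$|\tau|=|K|$. For a corner, with $a$ and $v_k$ as in the lemma, we put
\begin{equation}\label{socle}
g=\prod_{k\in K}z_k^{a_k-1}\prod_{j\notin K}z_j^D\notin M_{(K,\tau)}.
\end{equation}

\begin{lma}\label{corner}
If $(K,\tau)$ is a corner, then
\begin{enumerate}
\item[(i)] $\tau$ is a simplex of $X$;
\item[(ii)] $g\in M_{(J,\rho)}$ for every other corner $(J,\rho)$.
\end{enumerate}
\end{lma}

\begin{proof}
(i) Otherwise, take a minimal $\rho\subset\tau$ that is not a simplex of $X$.
By \eqref{below} and \eqref{diag}, the vertex set of $X_{\preceq m_\rho}$ is
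$\rho$. The formal boundary of $\rho$ is a nonzero reduced cycle in this
acyclic complex, which therefore has a face of dimension $|\rho|-1$. Such a
face must be a simplex with vertex set $\rho$, a contradiction.

(ii) Let $(J,\rho)$ be a corner with $g\notin M_{(J,\rho)}$, and let
$b=\alpha_\rho$. Then $J\subset K$, and $b_j\geq a_j$ for $j\in J$. For each
$k\in K$ we have $m_{v_k}\in M_{(J,\rho)}$, and by \eqref{diag} this forces
$k\in J$ and $b_k=a_k$. Thus $J=K$, and $\rho=\tau$ by \eqref{below}.
\end{proof}

The next lemma is needed only to express the result in terms of the Scarf
complex; compare to \cite[Theorem~3.7]{BPS}.

\begin{lma}\label{scarf}
The corners are precisely the facets of $\Delta_{M^*}$.
\end{lma}

\begin{proof}
Let $(K,\tau)$ be a corner, and let $L$ be the least common multiple of its $n$
elements. By \eqref{below}, no other $m_i$ or $z_j^D$ divides $L$. By
\eqref{diag}, each of the $n$ elements is the only one to reach the degree of
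$L$ in some variable. Hence $(K,\tau)$ is a face. Since all corners have $n$
elements, it remains to show that each face $I$ is contained in a corner.

Let $z^b$ be the least common multiple of $I$. The monomial
$\prod_kz_k^{\max(b_k-1,0)}$ is not in $M^*$, because a generator dividing it
could be added to or removed from $I$ without changing $z^b$. Among its
multiples outside $M^*$ choose a maximal one, $z^{a-\1}$, where
$\1=(1,\ldots,1)$. Let $K=\{k:a_k<D\}$. No $m_i$ divides $z^{a-\1}$, and so
$M\subset(z_k^{a_k})_{k\in K}$. For $k\in K$, maximality gives a generator
$m_{v_k}$ of $M$ that divides $z_kz^{a-\1}$. These generators satisfy
\eqref{diag}, so $(K,\{v_k\}_{k\in K})$ is a corner, with $L=z^a$. It contains
$I$, since $z^b$ divides $z^a$.
\end{proof}

\begin{prop}\label{which}
Let $\tau$ be a face of $X$, and let $T$ be as in Proposition~\ref{shape}, with
$q=\dim\tau+1$. Then $(K,\tau)$ is a corner, and
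$T=h(\eta)\,\dbar_K[1/m_\tau]$ for a distribution $h$.
\end{prop}

\begin{proof}
Proposition~\ref{shape} and Lemma~\ref{count} give
$|K|\leq q\leq|\tau|\leq|K|$.
\end{proof}

We can now state the main result.

\begin{thm}\label{main}
Let $M$ be a generic monomial ideal, and let $R$ be the residue current
associated with any cellular resolution $\mathbb F_X$ of $S/M$. Then
\begin{equation}\label{formula}
R=\sum_{(K,\tau)\text{ facet of }\Delta_{M^*}}
\dbar_K\Big[\frac1{m_\tau}\Big]\,e_{[v_{k_1},\ldots,v_{k_\ell}]},
\end{equation}
where $K=\{k_1<\cdots<k_\ell\}$, and $v_k$ is the vertex of $\tau$ whose label
has the largest degree in $z_k$.
\end{thm}

The proof is given in Section~\ref{proofsec}. Let us first check that the
theorem contains Wulcan's, whose statement involves the form
$\beta=\sum_{j\geq0}(\dbar\sigma)^j$. The standard extension from $W_K$ to
$\C^n$ of a current $T$ is $|\prod_{j\notin K}z_j|^{2\lambda}T|_{\lambda=0}$.

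\begin{cor}[{\cite[Theorem~5.3]{W}}]\label{original}
Under the same assumptions $R=\sum R_{(K,\tau)}e_\tau$, where the sum is over
the facets of $\Delta_{M^*}$, and $R_{(K,\tau)}e_\tau$ is the standard
extension of
\begin{equation}\label{wform}
\beta\,C_{(K,\tau)}(\eta)\otimes
\dbar\Big[\frac1{z_{k_1}^{a_{k_1}}}\Big]\wedge\cdots\wedge
\dbar\Big[\frac1{z_{k_\ell}^{a_{k_\ell}}}\Big]e_\tau,\qquad a=\alpha_\tau.
\end{equation}
The function $C_{(K,\tau)}$ is smooth on $V_K$ outside a set of codimension
$>\ell$ in $\C^n$, and it is not identically zero. Moreover,
$M=\bigcap\ann R_{(K,\tau)}$ is the irredundant irreducible decomposition of
$M$.
\end{cor}

\begin{proof}
Let $P=\pm\dbar_K[1/m_\tau]e_\tau$ be a term in \eqref{formula}. By the
definition of principal values, $P$ is the standard extension of its
restriction to $W_K$. With the appropriate sign in
$C_{(K,\tau)}=\pm\prod_{j\notin K}z_j^{-a_j}$, the current \eqref{wform} is
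$\beta P$. So we must see that $\beta P=P$ in $W_K$.

The set where $f|_{E_p}$ does not have optimal rank has codimension at least
$p$ by the Buchsbaum--Eisenbud theorem, \cite[Theorem~20.9]{E}, and it is
$(\C^*)^n$-invariant by \eqref{conj}. All orbits in $W_K$ have codimension at
most $\ell$. Hence $\sigma_p$ is smooth in $W_K$ for $p>\ell$, and $\beta P$ is
defined there. Since $t^*\sigma=\Lambda_t^{-1}\sigma\Lambda_t$ for rotations
$t$, the coefficient of $e_\rho$ in $(\dbar\sigma_{\ell+1})P$ has weight
$\alpha_\rho$. If it were nonzero, then $(K,\rho)$ would be a corner by
Proposition~\ref{which}. This is impossible, as $|\rho|\geq\ell+1$. Thus
$(\dbar\sigma_{\ell+1})P=0$, and so $\beta P=P$.

Finally, $\ann R_{(K,\tau)}=M_{(K,\tau)}$. The intersection of these ideals
contains $M$ and annihilates $R$, so it equals $M$ by (B). It is irredundant by
\eqref{socle} and Lemma~\ref{corner}~(ii).
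\end{proof}

\begin{remark}
Each term in \eqref{formula} has bidegree $(0,|K|)$, so it has the standard
extension property on $V_K$ by \cite[Corollary~2.4]{AW2}. The decomposition of
$R$ along the associated primes is characterized by this property, see
\cite[Section~5]{AW2}. Hence the terms with a given $K$ add up to the current
$R^{\mathfrak p_K}$ in \cite{W}, where $\mathfrak p_K=(z_k)_{k\in K}$.
\end{remark}

\begin{ex}
The ideal $M=(z_1^4,z_1^2z_2,z_1z_2^2)$ is considered in \cite[Section~5]{W}.
Its corners are $(\{1\},\{3\})$, $(\{1,2\},\{1,2\})$ and $(\{1,2\},\{2,3\})$.
Thus every cellular resolution gives
\[
R=\Big[\frac1{z_2^2}\Big]\dbar\Big[\frac1{z_1}\Big]e_3
+\dbar\Big[\frac1{z_2}\Big]\wedge\dbar\Big[\frac1{z_1^4}\Big]e_{[1,2]}
+\dbar\Big[\frac1{z_2^2}\Big]\wedge\dbar\Big[\frac1{z_1^2}\Big]e_{[2,3]}.
\]
\end{ex}

\section{Proof of Theorem~\ref{main}}\label{proofsec}

Let $R'$ be the right-hand side of \eqref{formula}. By Lemmas~\ref{scarf} and
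\ref{corner}~(i), it is a well-defined sum over the corners, and $MR'=0$. Let
$T=R-R'=\sum T_\tau e_\tau$. By (B), (C) and Lemma~\ref{weight}, each $T_\tau$
is a pseudomeromorphic current of bidegree $(0,\dim\tau+1)$ and weight
$\alpha_\tau$ that is annihilated by $M$.

Suppose that $T\neq0$. Choose a point in its support with as few vanishing
coordinates as possible, and let $K$ be the set of indices of these
coordinates. From now on we work in $W_K$. There $T$ is nonzero and has support
in $V_K$, so Proposition~\ref{which} applies to every nonzero $T_\tau$. Fix one
of them. Then $(K,\tau)$ is a corner; to simplify the notation, say
$K=\{1,\ldots,\ell\}$. Let $g$ be given by \eqref{socle}, and put
\[
\mu=\dbar_K[g/m_\tau]\,e_{[v_1,\ldots,v_\ell]} .
\]
Note that $g/m_\tau$ is a monomial in $\eta$ divided by $z_1\cdots z_\ell$. By
Lemma~\ref{corner}~(ii), $g$ annihilates all terms of $R'$ and of $T$ that
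belong to other corners. Therefore $gR'=\mu$ and $gT=h\mu$, where $h=h(\eta)$
is a nonzero distribution. By (A),
\begin{equation}\label{first}
\nabla(gU)=g-(1+h)\mu .
\end{equation}
Apply $\nabla$ once more. The $E_\ell$-valued component gives
$\dbar h\wedge\mu=0$, and so $h$ is holomorphic.

Next we solve the same equation with $h=0$. Let $\tau_p=\{v_1,\ldots,v_p\}$ and
\[
w=w_1+\cdots+w_\ell,\qquad
w_p=\dbar_{p-1}\cdots\dbar_1[g/m_{\tau_p}]\,e_{[v_1,\ldots,v_p]} .
\]
By \eqref{diag}, for $\rho\subset\tau$ the Laurent monomial $g/m_\rho$ has a
pole along $z_k=0$ only if $k\leq\ell$ and $v_k\in\rho$. For all other $k$ we
have $\dbar_k[g/m_\rho]=0$. It follows that
\[
\dbar w_p=\dbar_p\cdots\dbar_1[g/m_{\tau_p}]\,e_{[v_1,\ldots,v_p]} .
\]
It also follows that, for $p<\ell$, only the last term survives in
\[
fw_{p+1}=\sum_{i=1}^{p+1}(-1)^{p+i-1}\,
\dbar_p\cdots\dbar_1[g/m_{\tau_{p+1}\setminus v_i}]\,
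e_{[v_1,\ldots,\widehat{v_i},\ldots,v_{p+1}]} .
\]
Hence $fw_{p+1}=\dbar w_p$. Since $fw_1=g$ and $\dbar w_\ell=\mu$, we get
\begin{equation}\label{second}
\nabla w=g-\mu .
\end{equation}

As $h$ is holomorphic, \eqref{first} and \eqref{second} give
\[
\nabla\big((1+h)w-gU\big)=hg .
\]
By (D), $hg$ lies locally in the ideal generated by $M$, and so it annihilates
$R'$. Thus $h\mu=hgR'=0$, which contradicts $h\neq0$. We conclude that $R=R'$.
\qed

\end{document}
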